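\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.18in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximizing $H$-colorings of regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hom(G,H)$ be the number of homomorphisms from a graph $G$ to a graph $H$ that may have loops. Galvin conjectured that every $n$-vertex, $d$-regular $G$ satisfies
$$
\hom(G,H)^{\frac1n} \leq \max\left\{\hom(K_{d,d},H)^{\frac{1}{2d}}, \hom(K_{d+1},H)^{\frac{1}{d+1}}\right\},
$$
and proved this up to a factor $1+o(1)$ for fixed $H$ and $d\to\infty$. Sernau found counterexamples in which $H$ depends on $d$, and suggested that the inequality holds for each fixed $H$ once $d$ is large.

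We prove the exact inequality, for all $d$ larger than a fixed power of $|V(H)|$, unless $H$ has a unique largest complete bipartite image and that image is a complete looped graph. Moreover, every connected $G$ other than $K_{d,d}$ and $K_{d+1}$ falls short by a factor $1-\Omega(d^{-2})$, and this order is sharp.

For the excluded $H$ we prove the inequality up to a factor $1+e^{-\Omega(d)}$. This error cannot be removed: there is an $H$ on eight vertices for which the inequality fails for every large $d$. So Sernau's conjecture is false in general.
\end{abstract}

\section{Introduction}

All graphs here are finite and have no multiple edges. The graph $G$ has no loops. The graph $H$ may have loops, and we assume that it has $q\geq 2$ vertices and at least one edge or loop. An {\em $H$-coloring} of $G$, or {\em homomorphism} from $G$ to $H$, is a map $f:V(G)\to V(H)$ that sends edges to edges. The set of these maps is ${\rm Hom}(G,H)$, and its size is $\hom(G,H)$. Suitable choices of $H$ give the independent sets of $G$ (an edge with one end looped), its proper $q$-colorings ($H=K_q$), and its Widom--Rowlinson configurations (a fully looped path on three vertices).

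\medskip

We ask which $d$-regular $G$ maximize $\hom(G,H)^{1/|V(G)|}$. Since $\hom(\cdot,H)$ is multiplicative over components, it is enough to consider connected $G$. Extending work of Kahn \cite{Kahn} on independent sets, Galvin and Tetali \cite{GT} showed that $K_{d,d}$ is a maximizer among bipartite graphs, for every $H$. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} showed the same among triangle-free graphs. When triangles are allowed, $K_{d+1}$ can do better. Writing
$$
M_d(H)=\max\left\{\hom(K_{d,d},H)^{\frac{1}{2d}}, \hom(K_{d+1},H)^{\frac{1}{d+1}}\right\},
$$
Galvin \cite{Galvin} conjectured that every $n$-vertex, $d$-regular $G$ satisfies
\begin{equation} \label{main-ineq}
\hom(G,H)^{\frac1n}\leq M_d(H).
\end{equation}

The inequality is known for all $d$ for several families of $H$. They include Zhao's bipartite swapping targets \cite{Zhao10,Zhao11}, Sernau's extensions of these \cite{Sernau}, the Widom--Rowlinson graph and some relatives \cite{CCPT,CPT,Sernau}, complete graphs with any set of loops \cite{SSSZ}, and graphs with positive semidefinite adjacency matrix \cite{SSSZ}. Lee, Oh and Seo \cite{LOS} treat antiferromagnetic $H$ for certain families of $G$. For arbitrary $G$ and $H$, the best result we know of is Galvin's asymptotic bound \cite{Galvin}: for fixed $H$,
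\begin{equation} \label{galvin-asy}
\hom(G,H)^{\frac1n}\leq (1+o(1))M_d(H) \quad \mbox{as $d\to\infty$}.
\end{equation}
His proof gives $O(1/d)$ for the error term.

Sernau \cite{Sernau}, and independently Devlin, showed that (\ref{main-ineq}) can fail. In their examples $H$ is chosen after $d$. This led Sernau to the following suggestion, which is stated as a conjecture in Zhao's survey \cite[Section 2]{Zhao17}.

\begin{conj} \label{conj-S}
For each $H$ there is $d_H$ such that (\ref{main-ineq}) holds for all $d\geq d_H$ and all $n$-vertex, $d$-regular $G$.
\end{conj}

\medskip

To state our results we use two parameters from \cite{Galvin}. A {\em complete bipartite image} in $H$ is an ordered pair $(A,B)$ of non-empty, possibly overlapping, subsets of $V(H)$ with $ab\in E(H)$ for all $a\in A$ and $b\in B$. Let $\eta(H)$ be the largest value of $|A||B|$ over such pairs, and let $m(H)$ be the number of pairs that attain it. If $(A,B)$ attains it then so does $(B,A)$. Hence $m(H)=1$ only if the maximum is attained by a single pair $(A,A)$, in which case $A$ induces a complete looped graph. Our main theorem proves Conjecture \ref{conj-S} for all other $H$.

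\begin{thm} \label{thm-main}
There is an absolute constant $L$ with the following property. Let $H$ have $q$ vertices and $m(H)\geq 2$, and let $d\geq q^L$. If $G$ is a connected $n$-vertex, $d$-regular graph other than $K_{d,d}$ and $K_{d+1}$, then
$$
\hom(G,H)^{\frac1n}\leq\left(1-\frac{1}{q^Ld^2}\right)M_d(H).
$$
In particular, (\ref{main-ineq}) holds for all $d$-regular graphs, and equality requires every component to be $K_{d,d}$ or $K_{d+1}$.
\end{thm}

The hypothesis $m(H)\geq 2$ holds if $H$ is loopless, if $\eta(H)$ is not a square, or if the maximum degree of $H$ exceeds the square of the order of its largest complete looped subgraph. By the last condition, it holds for almost all $H$.

For large $d$ the maximizer can be read off from $H$. Let $s(H)$ be the number of complete looped subgraphs of $H$ with exactly $\sqrt{\eta(H)}$ vertices. Suppose that $m(H)\geq 2$. By Galvin's comparison of the two candidates \cite[Theorem 4.1]{Galvin}, for large $d$ the term from $K_{d,d}$ in $M_d(H)$ is strictly the larger if $m(H)\geq s(H)^2$, and the term from $K_{d+1}$ is strictly the larger otherwise. Theorem \ref{thm-main} shows that the winner is the unique connected maximizer.

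The order $d^{-2}$ in Theorem \ref{thm-main} is best possible for every $H$ with $m(H)\geq2$, as we check in Section \ref{sec-main}. The threshold for $d$ must grow at least like $\log q$, by an instance of Sernau's construction. Indeed, let $H$ consist of $k$ disjoint triangles and let $d\geq4$ be even. Then $K_{d/2,d/2,d/2}$ has $6k$ colorings, $K_{d,d}$ has fewer than $6k2^d$, and $K_{d+1}$ has none. So (\ref{main-ineq}) fails when $6k\geq 8^d$.

\medskip

With no assumption on $m(H)$, we can make the error in (\ref{galvin-asy}) exponentially small.

\begin{thm} \label{thm-exp}
There is an absolute constant $L$ such that for every $H$ on $q$ vertices, every $d\geq q^L$ and every $n$-vertex, $d$-regular $G$,
$$
\hom(G,H)^{\frac1n}\leq\left(1+e^{-d/q^L}\right)M_d(H).
$$
\end{thm}

An exponentially small error is unavoidable, and so Conjecture \ref{conj-S} is false. Write $K_a^\circ$ for the complete looped graph on $a$ vertices.

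\begin{thm} \label{thm-counter}
Let $H$ be the disjoint union of $K_5^\circ$ and $K_3$. For all sufficiently large $d$ there is a $d$-regular graph $G$ with
$$
\hom(G,H)^{\frac{1}{|V(G)|}}\geq\left(1+12^{-d}\right)M_d(H).
$$
There is also a connected $H$ for which (\ref{main-ineq}) fails for all sufficiently large $d$.
\end{thm}

Adding a third candidate to $K_{d,d}$ and $K_{d+1}$, or any bounded number of candidates for each $d$, would not repair the conjecture.

\begin{thm} \label{thm-turan}
For each $r\geq3$ there is a graph $H$ such that, for every positive multiple $d$ of $r-1$, the unique connected $d$-regular maximizer of $\hom(G,H)^{1/|V(G)|}$ is the complete $r$-partite graph with classes of size $d/(r-1)$.
\end{thm}

We do not determine which $H$ with $m(H)=1$ satisfy (\ref{main-ineq}) for all large $d$.

\medskip

Our upper bounds use entropy, following \cite{Kahn,GT}. We give each vertex of a random $H$-coloring a local phase, and call an edge ideal if the phases at its ends match. This is a variant of the ideal edges used on the cube by Kahn \cite{Kahn2} and on tori by Engbers and Galvin \cite{EG}; the phases correspond to the dominant patterns of \cite{JK}. We also use a random ordering of the vertices. Galvin did so in proving (\ref{galvin-asy}), building on \cite{MT}, and our treatment of the ordering follows \cite{Rad,LL}.

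The proof has two steps. First we apply Shearer's inequality to a random set of slightly fewer than half of the vertices. The imbalance produces a saving for every non-ideal edge, and leaves only the entropy of the phases to be paid for. Then we show that this entropy is paid about once per $2d$ vertices, or once per $d+1$ vertices where triangles force the phase to be a complete looped graph. The saving from the first step absorbs the errors in the second.

The paper is organized as follows. Section \ref{sec-entropy} carries out the first step. Section \ref{sec-main} carries out the second, and proves Theorems \ref{thm-main} and \ref{thm-exp}. The examples for Theorems \ref{thm-counter} and \ref{thm-turan} are in Section \ref{sec-examples}.

\section{An entropy bound on $\hom(G,H)$} \label{sec-entropy}

In this section and the next, a {\em constant} is a positive number that depends only on $q$ and lies between two fixed powers of $q$. The letters $c$ and $C$ denote constants that may change from line to line. We assume that $d\geq q^L$, where the absolute constant $L$ is large enough for our estimates. Logarithms are natural, and we abbreviate $\eta(H)$, $m(H)$ and $s(H)$ to $\eta$, $m$ and $s$.

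We write $\Ent$ for Shannon entropy. Besides its basic properties we use Shearer's inequality \cite{CGFS}: if each element of a finite set $T$ lies in exactly $d$ of the sets $U_1,\ldots,U_n\subseteq T$, then random variables $(X_t)_{t\in T}$ and $\Psi$ satisfy
$$
\Ent\left((X_t)_{t\in T}\mid\Psi\right)\leq\frac1d\sum_{i=1}^n\Ent\left((X_t)_{t\in U_i}\mid\Psi\right).
$$

Put $\omega(x)=x\log(e/x)$ for $0<x\leq1$, with $\omega(0)=0$ and $\omega(x)=1$ for $x>1$. This function is concave and non-decreasing, so $\omega(\lambda x)\leq\lambda\omega(x)$ for $\lambda\geq1$. By differentiation,
\begin{equation} \label{absorb}
\lambda\omega(x)-\xi x\leq\lambda e^{-\xi/\lambda}\qquad(\lambda,\xi>0,\ x\geq0).
\end{equation}
We also need a form of Fano's inequality. Let $X$ be a random subset of $V(H)$, and let $j\geq1$. Suppose that, with probability at least $1-x$, it belongs to a list of at most $j$ sets determined by $Y$. Then
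\begin{equation} \label{fano}
\Ent(X\mid Y)\leq\log j+2q\,\omega(x).
\end{equation}
To see this, first reveal whether $X$ is on the list. If the failure probability is $p$, this costs at most $\omega(p)$, and the remaining entropy is at most $\log j+pq\leq\log j+q\,\omega(p)$.

\medskip

For $S\subseteq V(H)$ let $S^*$ be the set of common neighbors of $S$, with $\emptyset^*=V(H)$. Always $|S||S^*|\leq\eta\leq q^2$. Call $S$ a {\em phase} if $|S||S^*|=\eta$. If $S$ is a phase then $S^{**}\supseteq S$ forces $S^{**}=S$, so $S^*$ is also a phase. There are exactly $m$ phases, and exactly $s$ of them are {\em self-dual}, meaning that $S^*=S$.

Let $G$ be an $n$-vertex, $d$-regular graph with $\hom(G,H)>0$, and choose $f$ uniformly from ${\rm Hom}(G,H)$, so that $\Ent(f)=\log\hom(G,H)$. For $U\subseteq V(G)$ write $f_U$ for the restriction of $f$ to $U$, and $f(U)$ for its image. Write $N(v)$ for the neighborhood of $v$ in $G$.

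Say that a vertex $v$ is {\em good} if $f(N(v))$ is a phase and each color in $f(N(v))$ is used at least $d/(8q)$ times on $N(v)$. Otherwise $v$ is {\em bad}. Set
$$
\phi_v=f(N(v))^*\quad\mbox{and}\quad \ell_v=\log|\phi_v|-\tfrac12\log\eta
$$
if $v$ is good, and set $\phi_v=\emptyset$ and $\ell_v=0$ if $v$ is bad. An edge $uv$ is {\em ideal} if $u$ and $v$ are good and $\phi_u=\phi_v^*$; this condition is symmetric in $u$ and $v$. Define
$$
b_v=\Pr(v\mbox{ is bad}),\qquad\beta_{uv}=\Pr(uv\mbox{ is not ideal}),\qquad\beta_v=\frac1d\sum_{u\in N(v)}\beta_{uv}.
$$
Let $b$ and $\beta$ be the averages of $b_v$ and $\beta_v$ over $V(G)$. Note that $b_v\leq\beta_{uv}$ for every $u\in N(v)$.

\begin{lemma} \label{lem-ell}
We have $\displaystyle\frac2n\sum_v\E\ell_v\leq-q^{-2}\beta+3q^2b$.
\end{lemma}

\medskip

\noindent {\em Proof}: Fix an edge $uv$, and let ${\cal X}$ be the event that $u$ and $v$ are good but $\phi_u\not\subseteq\phi_v^*$. Recolor $u$ with a uniformly chosen member of $f(N(u))^*$. The new coloring is again uniform on ${\rm Hom}(G,H)$. On ${\cal X}$, the new color lies outside $\phi_v^*=f(N(v))$ with probability at least $1/q$. It then appears exactly once on $N(v)$, so $v$ is bad in the new coloring. Hence $\Pr({\cal X})\leq qb_v$.

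Suppose that $u$ and $v$ are good and $\phi_u\subseteq\phi_v^*$. If $uv$ is ideal then $\ell_u+\ell_v=0$. If not, then $|\phi_u||\phi_v|\leq\eta-1$, and so $\ell_u+\ell_v\leq-1/\eta\leq-q^{-2}$. The remaining cases have total probability at most $b_u+(q+1)b_v$, and in these $\ell_u+\ell_v\leq2\log q$. Therefore
$$
\E(\ell_u+\ell_v)\leq-q^{-2}\beta_{uv}+(2\log q+1)\left(b_u+(q+1)b_v\right).
$$
Average over ordered pairs of adjacent vertices, and use $(2\log q+1)(q+2)\leq3q^2$. \qed

\medskip

Fix the constants
$$
c_0=\frac{1}{64q^2},\qquad\gamma=\frac{c_0}{24q^2},\qquad\kappa=\frac{\gamma}{q^2},\qquad\theta=\frac12-\gamma,
$$
and note that $\theta\geq1/3$. Form $T\subseteq V(G)$ by including each vertex with probability $\theta$, independently of the other vertices and of $f$. For a vertex $v$, put $U=T\cap N(v)$ and
$$
Q_v=\E_T\left[\frac1d\Ent(f_U\mid\phi_v)+(1-\theta)\,\E_f\log|f(U)^*|\right],
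$$
where the entropy is computed with $T$ fixed. The set $f(U)^*$ is non-empty because it contains $f(v)$.

\begin{lemma} \label{lem-Q}
For every $v$ we have $Q_v\leq\frac12\log\eta+2\gamma\,\E\ell_v-\frac14c_0b_v+e^{-cd}$.
\end{lemma}

\medskip

\noindent {\em Proof}: Let $Q_v(A)$ be defined like $Q_v$, but with $f$ conditioned on $\phi_v=A$. Then $Q_v=\sum_A\Pr(\phi_v=A)Q_v(A)$. We will use twice the following observation. If each color in $f(N(v))$ is used at least $d/(8q)$ times on $N(v)$, then
\begin{equation} \label{seen}
\Pr\nolimits_T\left(f(U)\neq f(N(v))\right)\leq q(1-\theta)^{d/(8q)}\leq e^{-cd}.
\end{equation}

First let $A$ be a phase. Given $\phi_v=A$, the map $f_U$ takes values in $A^*$, so its entropy is at most $|U|\log|A^*|$. By (\ref{seen}), $f(U)^*=A$ except with probability $e^{-cd}$. Since $|A||A^*|=\eta$, we get
\begin{eqnarray*}
Q_v(A)&\leq&\theta\log|A^*|+(1-\theta)\log|A|+e^{-cd}\\
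&=&\tfrac12\log\eta+2\gamma\left(\log|A|-\tfrac12\log\eta\right)+e^{-cd}.
\end{eqnarray*}

It remains to show that $Q_v(\emptyset)\leq\frac12\log\eta-c_0/4$. For the rest of the proof we condition on $v$ being bad. Put $S=f(U)$. Let $J=1$ if some color in $S$ is used fewer than $d/(8q)$ times on $U$, and let $J=0$ otherwise. Let ${\cal E}$ be the event that $J=1$ or $S$ is not a phase.

We claim that $\Pr({\cal E})\geq1/3$. Fix $f$. Suppose that some color in $f(N(v))$ is used fewer than $d/(8q)$ times on $N(v)$. A given neighbor of $v$ with that color lies in $U$ with probability $\theta\geq1/3$, and then $J=1$. If there is no such color, then $f(N(v))$ is not a phase, and the claim follows from (\ref{seen}).

Given $U$, let $\nu$ be the number of maps $U\to V(H)$ that have the same pair $(S,J)$ as $f_U$. This pair takes at most $2^{q+1}$ values, so
$$
Q_v(\emptyset)\leq\frac{q+1}{d}+\E Z,\qquad\mbox{where }Z=\frac1d\log\nu+(1-\theta)\log|S^*|.
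$$
We always have $\nu\leq|S|^{|U|}$ and $Z\leq2\log q$.

Let ${\cal R}$ be the event that $\left||U|-\theta d\right|\leq d^{2/3}$. By Chebyshev's inequality it fails with probability at most $d^{-1/3}$. Suppose that ${\cal R}$ holds, so that $|U|\geq d/4$. In a uniformly random map $U\to S$, the number of uses of a given color is binomial with mean at least $d/(4q)$. So if $J=1$, the Chernoff bound gives $\nu\leq qe^{-d/(32q)}|S|^{|U|}$, and hence
$$
\frac1d\log\nu\leq\frac{|U|}{d}\log|S|-c_0.
$$
If instead $S$ is not a phase, then $1\leq|S||S^*|\leq\eta-1$, and so $\frac12\log(|S||S^*|)\leq\frac12\log\eta-c_0$. Since $|U|/d\leq\frac12+d^{-1/3}$ and $1-\theta=\frac12+\gamma$, it follows that on ${\cal R}$
$$
Z\leq\tfrac12\log\eta-c_0{\bf 1}_{\cal E}+\left(\gamma+d^{-1/3}\right)\log q.
$$
Taking expectations, and using $\gamma\log q\leq c_0/24$, we find
$$
Q_v(\emptyset)\leq\tfrac12\log\eta-\frac{c_0}{3}+\frac{c_0}{24}+Cd^{-1/3}\leq\tfrac12\log\eta-\frac{c_0}{4},
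$$
as required. \qed

\medskip

The next lemma is the only result of this section that we use later.

\begin{lemma} \label{lem-key}
If the random variable $\Psi$ is any function of $f$, then
$$
\frac1n\log\hom(G,H)\leq\frac12\log\eta-\kappa\beta+e^{-cd}+\frac1n\left(\Ent(\Psi)+\frac1d\sum_v\Ent(\phi_v\mid\Psi)\right).
$$
\end{lemma}

\medskip

\noindent {\em Proof}: Fix $T$, and write $U_v=T\cap N(v)$. Each vertex of $T$ lies in exactly $d$ of the sets $U_v$, and $f(v)\in f(U_v)^*$ for all $v$. By the chain rule and Shearer's inequality,
\begin{eqnarray*}
\Ent(f)&\leq&\Ent(\Psi)+\Ent(f_T\mid\Psi)+\sum_{v\notin T}\Ent(f(v)\mid f_T)\\
&\leq&\Ent(\Psi)+\frac1d\sum_v\Ent(f_{U_v}\mid\Psi)+\sum_{v\notin T}\E_f\log|f(U_v)^*|.
\end{eqnarray*}
Also $\Ent(f_{U_v}\mid\Psi)\leq\Ent(\phi_v\mid\Psi)+\Ent(f_{U_v}\mid\phi_v)$. Now average over $T$. The event $v\notin T$ is independent of $U_v$, so
$$
\Ent(f)\leq\Ent(\Psi)+\frac1d\sum_v\Ent(\phi_v\mid\Psi)+\sum_vQ_v.
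$$
By Lemmas \ref{lem-ell} and \ref{lem-Q},
$$
\frac1n\sum_vQ_v\leq\frac12\log\eta-\kappa\beta+\left(3q^2\gamma-\frac{c_0}{4}\right)b+e^{-cd},
$$
and the coefficient of $b$ is negative. \qed

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-exp}} \label{sec-main}

We keep the notation of Section \ref{sec-entropy}, and put
$$
\sigma=\log\max\{s,1\},\qquad\mu=\max\left\{\frac{\log m}{2d},\frac{\sigma}{d+1}\right\}.
$$
Among maps from a set of size at least $d$ to a non-empty $S\subseteq V(H)$, the proportion that are not onto is at most $qe^{-d/q}$. Count the colorings of $K_{d,d}$ that map its classes onto $S$ and $S^*$ for some phase $S$, and the colorings of $K_{d+1}$ that map it onto a self-dual phase. This gives
\begin{equation} \label{lower}
\log M_d(H)\geq\tfrac12\log\eta+\mu-e^{-cd}.
\end{equation}

Let $(v,u)$ be an ordered pair of adjacent vertices, and let $k\leq d-1$ be the number of their common neighbors. Put $W=N(u)\cup N(v)$. This set contains $u$ and $v$, and $|W|=2d-k\geq d+1$. Define
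$$
D=\beta_{uv}+\beta_u+\beta_v,\qquad F=d\sum_{y\in N(u)}\beta_y+d\sum_{y\in N(v)}\beta_y.
$$
The probability that some edge meeting $W$ is not ideal is at most $F$. Writing ${\rm Av}$ for the average over all $nd$ pairs $(v,u)$, regularity gives
\begin{equation} \label{averages}
{\rm Av}\,D=3\beta,\qquad{\rm Av}\,\omega(D)\leq3\omega(\beta),\qquad{\rm Av}\,F=2d^2\beta,
\end{equation}
where the middle inequality uses concavity. Finally, define
$$
I=\max_{z\notin W}\left(\Ent(\phi_v)-\Ent(\phi_v\mid\phi_z)\right),\qquad\Lambda=\frac{\Ent(\phi_v)}{|W|}-\frac{I}{5d^2},
$$
with $I=0$ if $W=V(G)$. Note that $0\leq I\leq\Ent(\phi_v)\leq q$.

We need two lemmas. The first bounds $\hom(G,H)$ in terms of $\Lambda$, and the second bounds $\Lambda$.

\begin{lemma} \label{lem-sample}
We have
$$
\frac1n\log\hom(G,H)\leq\frac12\log\eta+{\rm Av}\,\Lambda-\kappa\beta+Cd^{-1/2}\omega(\beta)+e^{-c\sqrt d}.
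$$
\end{lemma}

\medskip

\noindent {\em Proof}: Give the vertices independent labels $t_v$, uniform on $[0,1]$ and independent of $f$. Put $\rho=d^{-1/2}$. For each outcome of the labels, apply Lemma \ref{lem-key} with $\Psi=(\phi_v:t_v<\rho)$, and then average over the labels. Let $g_v(t)$ be the expectation, over the labels, of
$$
\Ent\left(\phi_v\mid(\phi_w:w\neq v,\ t_w<t)\right).
$$
Expanding $\Ent(\Psi)$ by the chain rule, in increasing order of label, shows that its expectation is $\sum_v\int_0^\rho g_v(t)\,dt$. The expectation of $\Ent(\phi_v\mid\Psi)$ is at most $g_v(\rho)$. So by (\ref{averages}) it is enough to prove that for every pair $(v,u)$,
\begin{equation} \label{goal}
\int_0^\rho g_v(t)\,dt+\frac{g_v(\rho)}{d}\leq\Lambda+4q\rho\,\omega(D)+e^{-\sqrt d}.
\end{equation}

Along a path of ideal edges, the phase at one end determines the phase at the other. So for $w\in W\setminus\{v\}$ we can predict $\phi_v$ from $\phi_w$ with error probability at most $\beta_{vw}$ if $w\in N(v)$, and at most $\beta_{uv}+\beta_{uw}$ otherwise. These bounds sum to at most $dD$, and there are at least $d$ of them. By (\ref{fano}) and concavity,
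\begin{equation} \label{predict}
\frac{1}{|W|-1}\sum_{w\in W\setminus\{v\}}\Ent(\phi_v\mid\phi_w)\leq2q\,\omega(D).
\end{equation}

Let $w_0$ be the vertex of $W\setminus\{v\}$ with the smallest label. It is uniformly distributed, and independent of the event $t_{w_0}<t$. By (\ref{predict}), this event contributes at most $2q\,\omega(D)$ to $g_v(t)$. The complementary event has probability $(1-t)^{|W|-1}$. If $W\neq V(G)$, then a vertex $z\notin W$ attaining $I$ has $t_z<t$ with probability $t$, independently of that event. Thus in all cases
$$
g_v(t)\leq2q\,\omega(D)+(1-t)^{|W|-1}\left(\Ent(\phi_v)-tI\right).
$$
The last term is non-negative on $[0,1]$, and its integral over $[0,1]$ is
$$
\frac{\Ent(\phi_v)}{|W|}-\frac{I}{|W|(|W|+1)}\leq\Lambda,
$$
since $|W|\leq2d$. At $t=\rho$ that term is at most $qe^{-\sqrt d}$. As $1/d\leq\rho$ and $q\leq d$, this proves (\ref{goal}). \qed

\medskip

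Fix a constant $\eps$ with $2q\,\omega(\eps)\leq1/20$; for example, $\eps=10^{-4}q^{-2}$ will do.

\begin{lemma} \label{lem-local}
Suppose that $m\geq2$, and that $G$ is connected and is neither $K_{d,d}$ nor $K_{d+1}$. Then every pair $(v,u)$ satisfies
$$
\Lambda\leq\mu+\frac{C\omega(D)}{d}-\frac{{\bf 1}_{\{F\leq\eps\}}}{25d^2}.
$$
\end{lemma}

\medskip

\noindent {\em Proof}: Since $m\geq2$ we have $d\mu\geq\frac12\log2>\frac13$. Let $\pi$ be the probability that $\phi_v$ is not a self-dual phase; this includes the event that $v$ is bad. By (\ref{fano}), and because $b_v\leq D$,
\begin{equation} \label{twobounds}
\Ent(\phi_v)\leq\sigma+2q\,\omega(\pi)\qquad\mbox{and}\qquad\Ent(\phi_v)\leq\log m+2q\,\omega(D).
\end{equation}
If $w$ is a common neighbor of $u$ and $v$, and all three edges of the triangle $uvw$ are ideal, then $\phi_v$ is a self-dual phase. Hence $\pi\leq\beta_{uv}+\beta_{uw}+\beta_{vw}$. Summing over $w$ gives
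\begin{equation} \label{triangles}
k\pi\leq dD.
\end{equation}
We now bound $\Ent(\phi_v)/|W|$ in three cases.

If $k\geq d/2$, then $\pi\leq2D$ by (\ref{triangles}). The first bound in (\ref{twobounds}) gives
\begin{equation} \label{case1}
\frac{\Ent(\phi_v)}{|W|}\leq\frac{d+1}{|W|}\,\mu+\frac{4q\,\omega(D)}{d}.
\end{equation}

If $k<d/2$ and $\pi\leq\eps$, then $|W|>3d/2$. The first bound in (\ref{twobounds}), together with $1/20\leq3d\mu/20$, gives
\begin{equation} \label{case2}
\frac{\Ent(\phi_v)}{|W|}\leq\frac{(d+1)\mu+3d\mu/20}{3d/2}\leq\frac45\mu\leq\mu-\frac{1}{15d}.
\end{equation}

If $k<d/2$ and $\pi>\eps$, then $k\leq dD/\eps$ by (\ref{triangles}), and so
$$
\frac{\log m}{|W|}=\frac{\log m}{2d}+\frac{k\log m}{2d|W|}\leq\mu+\frac{qD}{2\eps d}.
$$
Here $D\leq3$, so $D\leq3\omega(D)$. The second bound in (\ref{twobounds}) now gives
\begin{equation} \label{allcases}
\frac{\Ent(\phi_v)}{|W|}\leq\mu+\frac{C\omega(D)}{d}.
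\end{equation}
By (\ref{case1}) and (\ref{case2}), the bound (\ref{allcases}) holds in the first two cases as well. This proves the lemma when $F>\eps$.

From now on let $F\leq\eps$, so that with probability at least $1-\eps$ all edges meeting $W$ are ideal.

Suppose first that $W\neq V(G)$. Since $G$ is connected, some $z\notin W$ has a neighbor in $W$. There is then a path from $v$ to $z$ all of whose edges meet $W$, so (\ref{fano}) gives $\Ent(\phi_v\mid\phi_z)\leq1/20$. If $\Ent(\phi_v)\geq1/4$ then $I\geq1/5$, and the lemma follows from (\ref{allcases}). If $\Ent(\phi_v)<1/4$ then
$$
\Lambda\leq\frac{1}{4d}\leq\frac34\mu\leq\mu-\frac{1}{12d},
$$
which also suffices.

Suppose finally that $W=V(G)$. Then $n\leq2d$. The only $d$-regular bipartite graph with at most $2d$ vertices is $K_{d,d}$, so $G$ is not bipartite. Being connected, it has a closed walk of odd length through $v$. Hence $\phi_v$ is a self-dual phase whenever all edges are ideal, and so $\pi\leq\eps$. If $k<d/2$ we are done by (\ref{case2}). If $k\geq d/2$ we use (\ref{case1}). Since $G\neq K_{d+1}$ we have $|W|=n\geq d+2$, and so
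$$
\frac{d+1}{|W|}\,\mu\leq\mu-\frac{\mu}{d+2}\leq\mu-\frac{1}{25d^2}.
$$
This completes the proof. \qed

\medskip

\noindent {\em Proof of Theorem \ref{thm-main}}: We may assume that $\hom(G,H)>0$. Put $c_1=\min\{1/25,\kappa\eps/4\}$. Since ${\bf 1}_{\{F\leq\eps\}}\geq1-F/\eps$, Lemma \ref{lem-local} and (\ref{averages}) give
$$
{\rm Av}\,\Lambda\leq\mu+\frac{C\omega(\beta)}{d}-\frac{c_1}{d^2}\left(1-\frac{2d^2\beta}{\eps}\right)\leq\mu+\frac{C\omega(\beta)}{d}-\frac{c_1}{d^2}+\frac{\kappa\beta}{2}.
$$
Substituting this into Lemma \ref{lem-sample} and using (\ref{lower}), we obtain
$$
\frac1n\log\hom(G,H)\leq\log M_d(H)-\frac{c_1}{d^2}+\left(Cd^{-1/2}\omega(\beta)-\frac{\kappa\beta}{2}\right)+e^{-c\sqrt d}.
$$
By (\ref{absorb}), the expression in parentheses is at most $e^{-c\sqrt d}$, whatever the value of $\beta$. All our constants lie between fixed powers of $q$. So for $d\geq q^L$, with $L$ a large enough absolute constant, the right-hand side is at most $\log M_d(H)-c_1/(2d^2)$. Exponentiating, and increasing $L$ if necessary, gives the stated bound. The last sentence of the theorem follows by multiplying over components. \qed

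\medskip

To see that the order $d^{-2}$ is sharp, fix $H$ with $m\geq2$. The estimates of \cite[Section 4]{Galvin} say that
$$
\hom(K_{d,d},H)=(m+e_1)\eta^d\qquad\mbox{and}\qquad\hom(K_{d+1},H)=(s+e_2)\eta^{(d+1)/2},
$$
with $e_1$ and $e_2$ exponentially small in $d$. Deleting edges from $G$ cannot decrease $\hom(G,H)$. If $\mu=(\log m)/(2d)$, take $G$ to be $K_{d+1,d+1}$ minus a perfect matching. Otherwise take $K_{d+3}$ minus a Hamilton cycle. In either case $G$ is connected and $d$-regular, and $\hom(G,H)^{1/|V(G)|}\geq(1-O(d^{-2}))M_d(H)$.

\medskip

\noindent {\em Proof of Theorem \ref{thm-exp}}: By Theorem \ref{thm-main} we may assume that $m=1$. Apply Lemma \ref{lem-key} with $\Psi$ constant. There is only one phase and $b_v\leq\beta_v$, so (\ref{fano}) gives $\Ent(\phi_v)\leq2q\,\omega(\beta_v)$. By concavity and (\ref{absorb}),
$$
\frac1n\log\hom(G,H)\leq\frac12\log\eta+\frac{2q}{d}\,\omega(\beta)-\kappa\beta+e^{-cd}\leq\frac12\log\eta+e^{-cd}.
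$$
Since $\hom(K_{d,d},H)\geq\eta^d$, we have $M_d(H)\geq\sqrt\eta$, and the theorem follows. \qed

\section{Proofs of Theorems \ref{thm-counter} and \ref{thm-turan}} \label{sec-examples}

Like those of Sernau and Devlin, our examples use regular graphs with fewer than $2d$ vertices that can be colored by a loopless part of $H$. They reward a small number of vertices by taking many copies of that part, with the number of copies depending on $d$. We use instead a single complete looped graph $K_a^\circ$. It contributes exactly $a^n$ colorings to every $n$-vertex graph, and so the other colorings count for more when $n$ is small.

\begin{lemma} \label{lem-tripartite}
For each $d\geq12$ there is a $3$-colorable, $d$-regular graph $G_d$ with at most $(3d+9)/2$ vertices.
\end{lemma}

\medskip

\noindent {\em Proof}: Let $k$ be the least even integer with $2k\geq d$, and put $j=2k-d$, so that $j\leq3\leq k/2$. Split each class $V_i$ of $K_{k,k,k}$, for $i\in{\mathbb Z}_3$, into halves $V_i^+$ and $V_i^-$. For each $i$, delete $j$ disjoint perfect matchings between $V_i^+$ and $V_{i+1}^-$. The resulting graph is $d$-regular and has $3k\leq3(d+3)/2$ vertices. \qed

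\medskip

\noindent {\em Proof of Theorem \ref{thm-counter}}: Let $H$ be the disjoint union of $K_5^\circ$ and $K_3$. For $d\geq3$,
$$
\hom(K_{d+1},H)=5^{d+1}\qquad\mbox{and}\qquad\hom(K_{d,d},H)=5^{2d}+6\cdot2^d-6,
$$
so $\log M_d(H)\leq\log5+3(2/25)^d$. With $n=|V(G_d)|$ we have $\hom(G_d,H)\geq5^n+1$, and hence
$$
\frac1n\log\hom(G_d,H)\geq\log5+\frac{5^{-n}}{2n}\geq\log5+\frac{5^{-(3d+9)/2}}{3d+9}.
$$
Since $5^{3/2}<12<25/2$, the first assertion follows.

For a connected example, form $H$ from disjoint copies of $K_{13}^\circ$ and $K_{3,3,3}$ by adding one edge $xy$, with $x$ in the first and $y$ in the second. A complete bipartite image $(A,B)$ inside $K_{3,3,3}$ has $|A||B|\leq18$. One that meets both pieces must use $xy$, say with $x\in A$ and $y\in B$. Then $A=\{x\}$ or $B=\{y\}$, since $xy$ is the only edge between the pieces, and so $|A||B|\leq14$. Therefore
$$
\hom(K_{d,d},H)=13^{2d}+O(18^d).
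$$
For $d\geq3$, a coloring of $K_{d+1}$ that leaves $K_{13}^\circ$ must use $y$ once and $x$ everywhere else. So $\hom(K_{d+1},H)=13^{d+1}+d+1$. Together these give $\log M_d(H)\leq\log13+O((18/169)^d)$.

On the other hand, $\hom(G_d,H)\geq13^n+3^n$, and so
$$
\frac1n\log\hom(G_d,H)\geq\log13+\Omega\left(d^{-1}(3/13)^{3d/2}\right).
$$
As $(3/13)^{3/2}>0.11>18/169$, the inequality (\ref{main-ineq}) fails for all large $d$. \qed

\medskip

\noindent {\em Proof of Theorem \ref{thm-turan}}: Put $a=r^{r^3+1}$, and let $H$ be the disjoint union of $K_a^\circ$ and $K_r$. For a connected $n$-vertex graph $G$,
\begin{equation} \label{split}
\hom(G,H)^{\frac1n}=a\left(1+a^{-n}\hom(G,K_r)\right)^{\frac1n}.
\end{equation}
Put $p=d/(r-1)$. For the complete $r$-partite graph with classes of size $p$, the right-hand side is $a(1+r!\,a^{-rp})^{1/(rp)}$. This exceeds $a$, so we need only compare it with connected $d$-regular graphs $G$ that have a proper $r$-coloring.

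Fix such a $G$ and such a coloring, with classes $V_1,\ldots,V_r$, and write $n=rp+j$. Each class has at most $n-d=p+j$ vertices. It follows that $j\geq0$, and that $j=0$ only for the complete $r$-partite graph with classes of size $p$. By (\ref{split}), it is now enough to show that $\hom(G,K_r)\leq a^j$ when $j\geq1$.

If $j>p/r^2$, then $n<(r^3+1)j$, and so $\hom(G,K_r)\leq r^n\leq a^j$.

Suppose that $1\leq j\leq p/r^2$. Each class has at least $n-(r-1)(p+j)=p-(r-2)j$ vertices. So each vertex has at most $(r-1)j$ non-neighbors outside its own class. Let $x$ and $y$ be in the same class. Since $r(r-1)j<p-(r-2)j$, we can greedily choose one vertex from each of the other classes so that the chosen vertices are adjacent to each other and to both $x$ and $y$. Hence $x$ and $y$ have the same color in every proper $r$-coloring of $G$. Every such coloring is therefore constant on each $V_i$, and $\hom(G,K_r)\leq r^r\leq a^j$. \qed

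\end{document}
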